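\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FG}{{\mathbf{G}}}
\newcommand{\FH}{{\mathbf{H}}}
\newcommand{\FA}{{\mathbf{A}}}
\newcommand{\FX}{{\mathbf{X}}}
\newcommand{\FZ}{{\mathbf{Z}}}
\newcommand{\sC}{{\mathscr{C}}}
\newcommand{\sH}{{\mathscr{H}}}
\newcommand{\sL}{{\mathscr{L}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fo}{{\mathfrak{o}}}
\newcommand{\dd}{\,{\mathrm{d}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
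\newcommand{\one}{{\mathbf{1}}}
\newcommand{\pair}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bs}{\backslash}

\title{A direct construction of local periods\\ for discrete series
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H\bs G$ be a very strongly discrete symmetric space over a
$p$-adic field. C.~Zhang proved that every $H$-invariant linear form
on a discrete series representation of $G$ is an integral of matrix
coefficients over $H$. We give a short proof, which produces the
required vector by an explicit formula. It uses no harmonic analysis
on $H\bs G$, and finiteness of the multiplicity is a consequence
rather than an input.
\end{abstract}

\section{Introduction}

Throughout, $\FG$ is a connected reductive group over a
non-archimedean local field $F$ of characteristic 0, and
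$\FX=\FH\bs\FG$ is a spherical variety with $\FH$ unimodular. We
denote by $\FZ$ the maximal split torus in the center of $\FG$, and
by $G,H,Z$ the groups of $F$-points. Put $Z_H=Z\cap H$.

Consider an irreducible admissible unitary representation
$(\pi,V_\pi)$ of $G$, with an invariant inner product
$\pair{\cdot,\cdot}$ that is linear in the first variable. A
\emph{local period} of $\pi$ is an element of $\Hom_H(\pi,\BC)$. We
assume that $Z_H$ acts trivially on $V_\pi$, as otherwise all local
periods vanish. When the integrals
$$\sL_u(v)=\int_{H/Z_H}\pair{\pi(h)v,u}\dd h,\qquad u,v\in V_\pi,$$
converge absolutely, the forms $\sL_u$ make up a subspace $\sH(\pi)$
of $\Hom_H(\pi,\BC)$. The question is whether every local period
lies in this subspace. For discrete series, Zhang \cite{zh} answered
it under the following condition.

\begin{defn}
A symmetric space $\FX$ is \emph{very strongly discrete} if
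integration over $H/Z_H$ converges absolutely on the
Schwartz-Harish-Chandra space $\sC(G/Z)$ and is a continuous linear
form on it.
\end{defn}

Criteria and examples, including all Galois pairs, are given in
\cite[\S3]{zh} and \cite[\S5]{go}. Our purpose is to give a simpler
proof of the main result of \cite{zh}.

\begin{thm}[{\cite[Theorem 1.4]{zh}}]\label{thm. main}
For every very strongly discrete symmetric space $\FX$ and every
discrete series representation $\pi$, we have
$\sH(\pi)=\Hom_H(\pi,\BC)$.
\end{thm}

The same proof gives its supercuspidal companion.

\begin{thm}[{\cite[Theorem 1.5]{zh}}]\label{thm. cusp}
The equality $\sH(\pi)=\Hom_H(\pi,\BC)$ holds for every supercuspidal
$\pi$ if $\FX$ is a symmetric space, or if $\FG$ is split and $\FX$
is a wavefront spherical variety in the sense of \cite[\S2.1]{sv}.
\end{thm}

The idea is as follows. Given a local period $\ell$ and a unit vector
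$w$, we write the function $g\mapsto\ell(\pi(g)w)$ as the
$H$-average of a function $f$ on $G$ that is bounded by an ordinary
matrix coefficient. The vector $u$ with $\ell=\sL_u$ is then
$\pi(\bar f)w$ times the formal degree of $\pi$. To check this takes
only Fubini's theorem and Schur orthogonality.

\begin{remark}
The proof of Theorem \ref{thm. main} in \cite{zh} shows that
$\sH(\pi)$ has zero orthogonal complement for an inner product coming
from $L^2(ZH\bs G)$. It relies on
\begin{itemize}
\item Delorme's finite multiplicity theorem \cite{de};
\item the theorem of Kato and Takano that discrete series
representations are relatively discrete \cite{kt2};
\item results of Delorme and Harinck on the Schwartz space of
$H\bs G$ \cite{dh}, and Lagier's estimates on $H\bs G$ \cite{lag};
\item a uniform bound for integrals of Harish-Chandra's function
$\Xi$ over translates of $H$, proved with Kottwitz's theory of norms
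\cite{kot}.
\end{itemize}
None of these is used here. The only theorem on symmetric spaces that
we quote is the polar decomposition of Benoist and Oh \cite{bo1},
which is also used in \cite{zh}.
\end{remark}

\begin{remark}
For strongly tempered varieties, a related result was obtained by
Sakellaridis and Venkatesh from the Plancherel decomposition of
$L^2(H\bs G)$ \cite[Theorem 6.4.1]{sv}. For Galois pairs, see also
Beuzart-Plessis \cite{bp18}. In the generality of Theorem
\ref{thm. main} we know of no earlier proof besides Zhang's, which is
the one referred to in recent work such as \cite[Theorem 1.13]{lm}.
\end{remark}

\begin{remark}
Several ingredients of our argument are known. Lemma
\ref{lem. wavefront} is the wavefront lemma of Eskin and McMullen
\cite{em}, and we follow the proof given for semisimple $p$-adic
groups in \cite[Proposition 3.2]{bo2}. The comparison of generalized
and ordinary matrix coefficients on a set of representatives for
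$H\bs G$ goes back to Lagier \cite{lag} and Kato--Takano \cite{kt1};
see also \cite[\S5.3]{sv}. Schur orthogonality is applied to a local
period in \cite[\S4]{zh}, following \cite{wa2} and \cite{bp15}. The
step that we have not found elsewhere is Lemma \ref{lem. lift},
together with the resulting formula for $u$. It adapts the classical
proof that averaging maps $C_c(G)$ onto $C_c(H\bs G)$.
\end{remark}

The proof yields the following more precise statement, in which
$d(\pi)$ denotes the formal degree.

\begin{cor}\label{cor. formula}
In the situation of either theorem, fix a unit vector $w\in V_\pi$.
There are an open compact subgroup $J'$ of $G$ and a bounded locally
constant function $\beta\geq0$ on $G/Z$ such that, for every
$\ell\in\Hom_H(\pi,\BC)$, the formula
$$\pair{v,u}=d(\pi)\int_{G/Z}\beta(g)\,\ell(\pi(g)w)\,
\pair{v,\pi(g)w}\dd g,\qquad v\in V_\pi,$$
defines a vector $u\in V_\pi^{J'}$ with $\ell=\sL_u$. In particular,
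$\dim\Hom_H(\pi,\BC)\leq\dim V_\pi^{J'}$.
\end{cor}

In \S2 we state the facts that we quote. In \S3 we derive from them
two standard lemmas, one analytic and one geometric. The construction
of $u$, which proves both theorems and the corollary, is in \S4.

\section{Notations and preliminaries}

\paragraph{Estimates}
For non-negative functions, $f_1\prec f_2$ means that $f_1\leq Cf_2$
for some constant $C$.

\paragraph{Groups}
We fix Haar measures on the unimodular groups $G/Z$ and $H/Z_H$, the
second of which is a closed subgroup of the first. Averages over
compact groups are taken with total mass 1. Let $\fo_F$ be the ring
of integers of $F$, and let $\fg,\fh$ be the Lie algebras of $G,H$.
After embedding $\FG$ in some $\GL_n$, the matrix exponential gives
an analytic map from a neighborhood of $0$ in $\fg$ to $G$. It
commutes with conjugation, and its differential at $0$ is the
identity.

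\paragraph{Some functions on $G/Z$}
Since $\FZ$ is split, $G/Z$ is the group of $F$-points of $\FG/\FZ$.
Let $K$ be a special maximal compact subgroup of $G/Z$, let $\Xi$ and
$\sigma$ be the Harish-Chandra function and the log-norm on $G/Z$,
and put $\nu=1+\sigma$. The functions $\Xi$ and $\nu$ are positive
and bi-$K$-invariant, and $\nu(x)\leq\nu(xg)\nu(g)$. Moreover,
\begin{equation}\label{equ. xi}
\int_K\Xi(xkg)\dd k=\Xi(x)\Xi(g),\qquad
\int_{G/Z}\Xi(g)^2\nu(g)^{-N}\dd g<\infty
\end{equation}
for some $N\in\BN$ (see \cite[\S I.1, Lemmes II.1.3 and
II.1.5]{wa1}). The space $\sC(G/Z)$ consists of the functions $f$
that are bi-invariant under some open compact subgroup and satisfy
$\abs{f}\prec\Xi\nu^{-r}$ for every $r\in\BN$.

\paragraph{Symmetric spaces}
That $\FX$ is a symmetric space means that
$(\FG^\theta)^0\subset\FH\subset\FG^\theta$ for an $F$-involution
$\theta$ of $\FG$. In this case $\fh=\fg^\theta$. A $\theta$-split
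torus is an $F$-split torus on which $\theta$ acts by inversion. The
polar decomposition \cite[Theorem 1.1]{bo1} provides finitely many
$\theta$-split tori $\FA_i$ and a compact set $\Omega\subset G$ such
that, with $A_i=\FA_i(F)$,
\begin{equation}\label{equ. polar}
G=\bigcup_i HA_i\Omega.
\end{equation}

\paragraph{Representations}
Let $\pi$ be a discrete series representation, that is, one whose
matrix coefficients $g\mapsto\pair{\pi(g)v,u}$ are square-integrable
modulo $Z$. Their absolute values then lie in $\sC(G/Z)$
\cite[Corollaire III.1.2]{wa1}, and have compact support in $G/Z$ if
$\pi$ is supercuspidal. For a unit vector $w$, Schur orthogonality
reads
\begin{equation}\label{equ. schur}
d(\pi)\int_{G/Z}\pair{\pi(g)w,\xi}\pair{v,\pi(g)w}\dd g
=\pair{v,\xi},\qquad v,\xi\in V_\pi.
\end{equation}

Let $J$ be an open compact subgroup of $G$. As $V_\pi^J$ is
finite-dimensional, every $J$-invariant linear form on $V_\pi$ equals
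$\pair{\cdot,\xi}$ for a unique $\xi\in V_\pi^J$. In particular, any
linear form $\ell$ on $V_\pi$ determines a vector
$\xi_{\ell,J}\in V_\pi^J$ by
\begin{equation}\label{equ. smoothing}
\int_J\ell(\pi(k)v)\dd k=\pair{v,\xi_{\ell,J}},\qquad v\in V_\pi.
\end{equation}

\section{$H$-integrability and the wavefront property}

\subsection{$H$-integrability}
Very strong discreteness enters only through the next lemma. Its
proof is the usual verification that $\sC(G/Z)$ is closed under
convolution (cf.\ \cite[\S III.6]{wa1}).

\begin{lem}\label{lem. integrable}
In the situation of Theorem \ref{thm. main} or Theorem
\ref{thm. cusp}, any two matrix coefficients $\phi,\psi$ of $\pi$
satisfy
$$\int_{H/Z_H}\abs{\psi(h)}\dd h<\infty,\qquad
\int_{H/Z_H}\int_{G/Z}\abs{\psi(hg)\phi(g)}\dd g\dd h<\infty.$$
\end{lem}

\begin{proof}
Put $q(x)=\int_{G/Z}\abs{\psi(xg)\phi(g)}\dd g$. This function is
bi-invariant under any open compact subgroup under which $\phi$ and
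$\psi$ are left invariant. For $r\in\BN$, the bounds
$\abs{\psi}\prec\Xi\nu^{-r}$ and $\abs{\phi}\prec\Xi\nu^{-r-N}$ give
$$q(x)\prec\nu(x)^{-r}\int_{G/Z}\Xi(xg)\Xi(g)\nu(g)^{-N}\dd g
\prec\nu(x)^{-r}\,\Xi(x).$$
In the last step we replaced $g$ by $kg$, averaged over $k\in K$ and
used (\ref{equ. xi}). Thus $\abs{\psi}$ and $q$ both lie in
$\sC(G/Z)$, so they are integrable over $H/Z_H$ if $\FX$ is very
strongly discrete. If $\pi$ is supercuspidal, they are integrable
because their supports are compact.
\end{proof}

\subsection{The wavefront property}

\begin{lem}\label{lem. wavefront}
Let $\FX$ be a symmetric space. For every open compact subgroup $J$
of $G$ there is an open compact subgroup $J'$ such that $G=HS$, where
\begin{equation}\label{equ. S}
S=\{g\in G;\ J'g\subset HgJ\}.
\end{equation}
\end{lem}

\begin{proof}
The group $J_1=\bigcap_{\gamma\in\Omega}\gamma J\gamma^{-1}$ is open,
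because $\Omega$ meets only finitely many cosets $\gamma J$. Let $A$
be one of the tori $A_i$ in (\ref{equ. polar}), and decompose
$\fg=\bigoplus_\alpha\fg_\alpha$ into weight spaces for $A$, the
trivial weight included. Choose $\fo_F$-lattices
$\Lambda_\alpha\subset\fg_\alpha$ so small that $\exp$ maps
$\bigoplus_\alpha\Lambda_\alpha$ into $J_1$. For $a\in A$ put
$$\Lambda(a)=\bigoplus_{\abs{\alpha(a)}_F\geq1}\Lambda_\alpha.$$
Then $\Ad(a^{-1})\Lambda(a)\subset\Lambda(a)$, so
$\exp(\Lambda(a))\,a\subset aJ_1$.

If $Y\in\fg_\alpha$, then $\theta Y\in\fg_{\alpha^{-1}}$ and
$Y+\theta Y\in\fh$. Hence $\fh$ and $\Lambda(a)$ span $\fg$. The map
$(h,Y)\mapsto h\exp Y$ from $H\times\Lambda(a)$ to $G$ is therefore a
submersion at $(1,0)$, and $H\exp(\Lambda(a))$ is a neighborhood of
$1$. As $A$ and $a$ vary, only finitely many sets $\Lambda(a)$ occur,
so a single open compact subgroup $J'$ lies in all these
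neighborhoods. For $a\in\bigcup_iA_i$ and $\gamma\in\Omega$ we get
$$J'a\gamma\subset H\exp(\Lambda(a))\,a\gamma\subset HaJ_1\gamma
\subset Ha\gamma J.$$
So $a\gamma\in S$, and (\ref{equ. polar}) gives $G=HS$.
\end{proof}

\begin{remark}\label{rem. sv}
The statement of Lemma \ref{lem. wavefront} also holds when $\FG$ is
split and $\FX$ is a wavefront spherical variety. This is the
wavefront lemma of \cite[\S5.3]{sv}. We need it only for the second
case of Theorem \ref{thm. cusp}.
\end{remark}

\section{Proof of Theorems \ref{thm. main} and \ref{thm. cusp}}

Fix a unit vector $w\in V_\pi$ and an open compact subgroup $J$
fixing it. Take $J'$ and $S$ as in Lemma \ref{lem. wavefront} or
Remark \ref{rem. sv}. By (\ref{equ. S}), the set $S$ is stable under
$Z$ and under $J$ on the right. It is also stable under $J'$ on the
left, since for $g\in S$ and $k\in J'$ we have $J'kg=J'g$ and
$HkgJ=HgJ$. Define
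$$m(g)=\int_{H/Z_H}\one_S(hg)\dd h\in[0,\infty],\qquad g\in G.$$
This function is invariant under $ZH$ on the left and under $J$ on
the right. Let $c>0$ be the volume of the image of $H\cap J'$ in
$H/Z_H$. Then $m\geq c$ on $S$, and hence on $HS=G$. We put
$\beta=\one_S/m$, with the convention $1/\infty=0$, so that
$0\leq\beta\leq c^{-1}$.

Now let $\ell\in\Hom_H(\pi,\BC)$, and set
$$\varphi(g)=\ell(\pi(g)w),\qquad
\psi(g)=\pair{\pi(g)w,\xi_{\ell,J'}},\qquad f=\beta\varphi.$$
Note that $\psi$ is an ordinary matrix coefficient.

\begin{lem}\label{lem. lift}
The function $f$ is left $J'$-invariant,
$\abs{f}\leq c^{-1}\abs{\psi}$, and
\begin{equation}\label{equ. lift}
\int_{H/Z_H}f(hg)\dd h=\varphi(g),\qquad g\in G.
\end{equation}
\end{lem}

\begin{proof}
Let $g\in S$. The functions $\varphi$ and $m$ are constant on $HgJ$,
hence on $J'g$. Since $S$ is left $J'$-stable and $f$ vanishes
outside $S$, the first assertion follows. By (\ref{equ. smoothing})
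we also get $\psi(g)=\int_{J'}\varphi(kg)\dd k=\varphi(g)$. Thus
$\varphi=\psi$ on $S$, which gives the second assertion.

For any $g\in G$ and $h\in H$ we have
$f(hg)=\one_S(hg)\varphi(g)/m(g)$. This proves (\ref{equ. lift})
whenever $m(g)<\infty$ or $\varphi(g)=0$. One of the two always
holds, because $h\mapsto\psi(hg)$ is the restriction of a matrix
coefficient and so, by Lemma \ref{lem. integrable},
\[\abs{\varphi(g)}\,m(g)=\int_{H/Z_H}\one_S(hg)\abs{\varphi(hg)}\dd h
\leq\int_{H/Z_H}\abs{\psi(hg)}\dd h<\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm. main} and \ref{thm. cusp}
and of Corollary \ref{cor. formula}]
Consider the linear form
$$\lambda(v)=d(\pi)\int_{G/Z}f(g)\pair{v,\pi(g)w}\dd g,
\qquad v\in V_\pi.$$
The integrand is $Z$-invariant, as $f$ transforms under $Z$ by the
central character of $\pi$. It is integrable by the bound
$\abs{f}\leq c^{-1}\abs{\psi}$ and the Cauchy--Schwarz inequality.
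For $x\in G$, the substitution $g\mapsto xg$ gives
\begin{equation}\label{equ. translate}
\lambda(\pi(x)v)=d(\pi)\int_{G/Z}f(xg)\pair{v,\pi(g)w}\dd g.
\end{equation}
In particular $\lambda$ is $J'$-invariant, so
$\lambda=\pair{\cdot,u}$ for some $u\in V_\pi^{J'}$. We claim that
$\sL_u=\ell$.

Fix $v\in V_\pi$ and integrate (\ref{equ. translate}) over
$x\in H/Z_H$. The double integral converges absolutely, by
$\abs{f}\leq c^{-1}\abs{\psi}$ and Lemma \ref{lem. integrable}. So
Fubini's theorem and (\ref{equ. lift}) yield
$$\sL_u(v)=d(\pi)\int_{G/Z}\varphi(g)\pair{v,\pi(g)w}\dd g,$$
and this integral converges absolutely. Let $J''$ be an open compact
subgroup fixing $v$. Replace $g$ by $kg$ and average over $k\in J''$.
The factor $\pair{v,\pi(g)w}$ is unchanged, while by
(\ref{equ. smoothing}) the factor $\varphi(g)$ becomes
$\pair{\pi(g)w,\xi_{\ell,J''}}$. By (\ref{equ. schur}) and
(\ref{equ. smoothing}) we conclude that
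\[\sL_u(v)=d(\pi)\int_{G/Z}\pair{\pi(g)w,\xi_{\ell,J''}}
\pair{v,\pi(g)w}\dd g=\pair{v,\xi_{\ell,J''}}=\ell(v).\]
This proves both theorems. Since $J'$ and $\beta$ do not depend on
$\ell$, it proves the corollary as well.
\end{proof}

\begin{thebibliography}{BO2}

\bibitem[BO1]{bo1} Y. Benoist and H. Oh, \emph{Polar decomposition
for $p$-adic symmetric spaces}. Int. Math. Res. Not. (2007), Art. ID
rnm121; arXiv:math/0612305.

\bibitem[BO2]{bo2} Y. Benoist and H. Oh, \emph{Effective
equidistribution of $S$-integral points on symmetric varieties}. Ann.
Inst. Fourier \textbf{62} (2012), 1889--1942; arXiv:0706.1621.

\bibitem[BP1]{bp15} R. Beuzart-Plessis, \emph{A local trace formula
for the Gan-Gross-Prasad conjecture for unitary groups: the
archimedean case}. Ast\'erisque \textbf{418} (2020).

\bibitem[BP2]{bp18} R. Beuzart-Plessis, \emph{On distinguished
square-integrable representations for Galois pairs and a conjecture
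of Prasad}. Invent. Math. \textbf{214} (2018), 437--521.

\bibitem[De]{de} P. Delorme, \emph{Constant term of smooth
$H_\psi$-spherical functions on a reductive $p$-adic group}. Trans.
Amer. Math. Soc. \textbf{362} (2010), 933--955.

\bibitem[DH]{dh} P. Delorme and P. Harinck, \emph{Wave packets in the
Schwartz space of a reductive $p$-adic symmetric space}. J. Lie
Theory \textbf{24} (2014), 41--85.

\bibitem[EM]{em} A. Eskin and C. McMullen, \emph{Mixing, counting,
and equidistribution in Lie groups}. Duke Math. J. \textbf{71}
(1993), 181--209.

\bibitem[GO]{go} M. Gurevich and O. Offen, \emph{A criterion for
integrability of matrix coefficients with respect to a symmetric
space}. J. Funct. Anal. \textbf{270} (2016), 4478--4512.

\bibitem[KT1]{kt1} S. Kato and K. Takano, \emph{Subrepresentation
theorem for $p$-adic symmetric spaces}. Int. Math. Res. Not. (2008),
Art. ID rnn028.

\bibitem[KT2]{kt2} S. Kato and K. Takano, \emph{Square integrability
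of representations on $p$-adic symmetric spaces}. J. Funct. Anal.
\textbf{258} (2010), 1427--1451.

\bibitem[Ko]{kot} R. Kottwitz, \emph{Harmonic analysis on reductive
$p$-adic groups and Lie algebras}. Clay Math. Proc. \textbf{4}
(2005), 393--522.

\bibitem[La]{lag} N. Lagier, \emph{Terme constant de fonctions sur un
espace sym\'etrique r\'eductif $p$-adique}. J. Funct. Anal.
\textbf{254} (2008), 1088--1145.

\bibitem[LM]{lm} H. Lu and N. Matringe, \emph{On completeness of
local intertwining periods}. arXiv:2503.11988.

\bibitem[SV]{sv} Y. Sakellaridis and A. Venkatesh, \emph{Periods and
harmonic analysis on spherical varieties}. Ast\'erisque \textbf{396}
(2017); arXiv:1203.0039.

\bibitem[Wa1]{wa1} J.-L. Waldspurger, \emph{La formule de Plancherel
pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}. J. Inst.
Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Wa2]{wa2} J.-L. Waldspurger, \emph{Une formule int\'egrale
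reli\'ee \`a la conjecture locale de Gross-Prasad, 2e partie:
extension aux repr\'esentations temp\'er\'ees}. Ast\'erisque
\textbf{346} (2012), 171--312.

\bibitem[Zh]{zh} C. Zhang, \emph{Local periods for discrete series
representations}. arXiv:1509.06166.

\end{thebibliography}

\end{document}
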